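\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\def\kk{{\Bbbk}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\ad{{\rm ad}}
\def\eps{\varepsilon}

\begin{document}
\sloppy

\title[Cohen--Macaulay and Seminormal Closures of Torus Orbits]{Modules of Simple Groups\\ with Cohen--Macaulay or Seminormal Closures\\ of Maximal Torus Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a maximal torus of a simple algebraic group $G$ in characteristic zero. We determine all finite-dimensional $G$-modules, simple or not, in which every $T$-orbit closure is Cohen--Macaulay. Every other module contains an orbit closure that violates Serre's condition $(S_2)$. We also determine all modules in which every $T$-orbit closure is seminormal. This strengthens the theorems of Kuyumzhiyan and of Bogdanov and Kuyumzhiyan on normal orbit closures in simple modules. The proofs are combinatorial and use no machine computation.
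\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a torus over an algebraically closed field $\kk$ of characteristic zero, and let $v$ be a vector in a rational $T$-module. The variety $\overline{Tv}$ is the spectrum of the algebra of the semigroup generated by the weights occurring in $v$. If it is normal, then it is seminormal and, by Hochster's theorem~\cite{Ho}, Cohen--Macaulay. Either property may survive when normality fails. For general semigroups this is studied in~\cite{RR,BLR,Ka}, and for semigroups defined by graphs and signed graphs in~\cite{HHKO,LB}.

Suppose now that $T$ is a maximal torus of a simple group $G$. Morand~\cite{Mo} found the adjoint modules in which all $T$-orbit closures are normal. Kuyumzhiyan~\cite{K1} did the same for simple $SL(n)$-modules. Up to duality, the non-trivial ones are the tautological module, the adjoint module, and
$$
S^3\kk^2,\quad S^4\kk^2,\quad S^2\kk^3,\quad \Lambda^2\kk^4,\quad \Lambda^2\kk^5,\quad \Lambda^2\kk^6,\quad \Lambda^3\kk^6 .
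$$
Simple modules of the other classical groups were treated in~\cite{K2}, and those of the exceptional groups in~\cite{BK}. The basic non-normal examples of these papers are hypersurfaces. They are therefore Cohen--Macaulay, and many of them are seminormal too. So these works do not tell which modules contain worse singularities.

We answer this question for all modules of all simple groups. Let $G$ be simply connected, with fundamental weights $\pi_i$ numbered as in Bourbaki. A module is denoted by the highest weights of its simple summands, and $\ad$ is the adjoint module. We call $V$ \emph{subordinate} to $U$ if, after twisting $V$ by an automorphism of the Dynkin diagram, every nonzero weight of $V$ is a weight of $U$.

\begin{maintheo}
Let $V$ be a finite-dimensional rational module of a simple group $G$.
\begin{enumerate}
\item The following are equivalent: all $T$-orbit closures in $V$ are Cohen--Macaulay; all of them satisfy $(S_2)$; $V$ is subordinate to a module in column {\rm I} or {\rm II} below.
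\item All $T$-orbit closures in $V$ are seminormal if and only if $V$ is subordinate to a module in column {\rm I} or {\rm III}.
\end{enumerate}
\begin{center}\rm\small
\begin{tabular}{|c|c|c|c|}
\hline
Type & I & II & III\\
\hline
$A_n$ & $\ad$;\ \ $\pi_1\oplus\pi_n$ & &\\ \hline
$B_n,C_n,D_n$ & $\pi_1$ & &\\ \hline
$A_1$ & $3\pi_1$;\ \ $\pi_1\oplus4\pi_1$ & every module &\\ \hline
$A_2$ & $2\pi_1\oplus2\pi_2$ & $2\pi_1\oplus2\pi_2\oplus\ad$; &\\
 & & $3\pi_1\oplus2\pi_2\oplus\pi_2$; &\\
 & & $(2\pi_1+2\pi_2)\oplus\pi_1\oplus\pi_2$ &\\ \hline
$A_3$ & $\pi_1\oplus\pi_2\oplus\pi_3$;\ \ $\pi_2\oplus\ad$; & &\\
 & $2\pi_1\oplus2\pi_3$;\ \ $2\pi_2$ & &\\ \hline
$A_4$ & $\pi_2\oplus\pi_4$ & $\pi_1\oplus\pi_2\oplus\pi_4$ &\\ \hline
$A_5$ & $\pi_2\oplus\pi_4$;\ \ $\pi_3$ & &\\ \hline
$B_2$ & $2\pi_1$;\ \ $\pi_2\oplus\ad$ & $2\pi_1\oplus\pi_2$ &\\ \hline
$B_3$ & $\pi_1\oplus\pi_3$;\ \ $\ad$ & &\\ \hline
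$B_4$ & $\pi_1\oplus\pi_4$ & & $\ad$\\ \hline
$C_3$ & $\pi_1\oplus\pi_2$;\ \ $\pi_3$;\ \ $\ad$ & &\\ \hline
$C_4$ & $\pi_2$ & & $\pi_1\oplus\pi_2$\\ \hline
$C_5$ & $\pi_2$ & &\\ \hline
$C_6$ & & & $\pi_2$\\ \hline
$D_4$ & $\pi_1\oplus\pi_3\oplus\pi_4$;\ \ $\ad$ & & $\pi_1\oplus\ad$\\ \hline
$D_5$ & $\pi_5$;\ \ $\ad$ & $\pi_1\oplus\pi_5$ &\\ \hline
$D_6$ & $\pi_6$ & & $\ad$\\ \hline
$E_6$ & & $\pi_1$ &\\ \hline
$F_4$ & $\pi_4$ & &\\ \hline
$G_2$ & $\pi_1$ & $2\pi_1$ &\\ \hline
\end{tabular}
\end{center}
\end{maintheo}

In the setting of~\cite{K1} the result reads as follows.

\begin{corollary}
Let $V$ be a non-trivial simple $SL(n)$-module outside Kuyumzhiyan's list. All $T$-orbit closures in $V$ are seminormal exactly when $n=4$ and the highest weight is $2\pi_1$, $2\pi_2$ or $2\pi_3$. They are all Cohen--Macaulay exactly in these three cases, for $n=2$, and for $n=3$ with highest weight $3\pi_1$, $3\pi_2$ or $2\pi_1+2\pi_2$.
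\end{corollary}

Section~1 contains the combinatorial translation and three general lemmas. One of them, on contraction, plays the role of the Step procedure of~\cite{K1}. Section~2 treats the modules in the table. Section~3 gives counterexamples for all other modules; it does not use the negative results of~\cite{K1,K2,BK}. Groups with several simple factors are not considered.

Two of the positive cases seem worth stating separately. Any set of weights of the $27$-dimensional $E_6$-module generates a Cohen--Macaulay semigroup (Proposition~\ref{e6}). Any set of roots of $D_6$ generates a seminormal semigroup (Proposition~\ref{d6}).

\section{Algebraic background and notation}

For a finite set $S$ in a rational vector space, let $R_S=\kk[\ZZ_+S]$ be the semigroup algebra, with monomials $x^a$. A \emph{hole} of $S$ is an element of $(\ZZ S\cap\QQ_+S)\setminus\ZZ_+S$. A \emph{face} (a \emph{facet}) of $S$ is the intersection of $S$ with a face (a facet) of the cone $\QQ_+S$. The interior of a cone always means its relative interior. We use three standard facts.

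\begin{enumerate}
\item[(F1)] $R_S$ is normal if and only if $S$ has no holes, and then it is Cohen--Macaulay~\cite{Ho}.
\item[(F2)] $R_S$ is seminormal if and only if, for each face $F$, every point of $\ZZ F$ interior to $\QQ_+F$ lies in $\ZZ_+F$; see~\cite{RR,BLR}.
\item[(F3)] If a Noetherian domain $R$ satisfies $(S_2)$ and $f\notin R$ is a fraction, then the ideal $\{r\in R\mid rf\in R\}$ has height one.
\end{enumerate}

We attribute the properties of $R_S$ to $S$. A set has a property \emph{hereditarily} if all its subsets have it. Thus all $T$-orbit closures in $V$ have a given property if and only if the set of weights $M(V)$ has it hereditarily. The zero vector is irrelevant and will be ignored. Adding a vector outside $\QQ S$ replaces $R_S$ by a polynomial ring over it, so it suffices to examine subsets of full rank.

We take the following from the earlier classification.

\begin{proposition}[\cite{Mo,K1,K2}]\label{known}
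The root systems $A_n$, $B_2$ and $D_4$, the weights of the $SL(6)$-module $\Lambda^3\kk^6$, and the weights of a half-spin module of $D_5$ or $D_6$ are hereditarily normal.
\end{proposition}

For $SL(n)$, let $e_1,\dots,e_n$ be the weights of $\kk^n$, so that $\sum e_i=0$. We put $e_I=\sum_{i\in I}e_i$ and specify a linear function by its values on the $e_i$. For the types $B,C,D$ we use an orthonormal basis $\eps_1,\dots,\eps_n$ with coordinates $x_i$, and we identify $D_3$ with $A_3$.

\subsection{Three lemmas}
Let $M$ lie in a lattice $\Lambda$, and let $K\subseteq M$ be such that $\Lambda/\ZZ K$ is torsion-free. The image of $M$ in $\Lambda/\ZZ K$ is the \emph{contraction} $M/K$.

\begin{lemma}\label{contr}
If $M$ is hereditarily normal, seminormal, Cohen--Macaulay or $(S_2)$, then so is $M/K$.
\end{lemma}

\begin{proof}
Let $\bar S$ be the image of $S\subseteq M$. Then $\ZZ_+S+\ZZ K\cong\ZZ_+\bar S\times\ZZ K$. Hence a Laurent polynomial ring over $R_{\bar S}$ is a localization of $R_{S\cup K}$.
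\end{proof}

The following contractions will be used repeatedly.
\begin{enumerate}
\item[(C1)] Contracting $\omega=(\frac12,\dots,\frac12)$ maps the weight lattice of $D_n$ onto that of $SL(n)$. It sends $\eps_i$ to $e_i$, and the spin weight $\omega-\sum_{i\in I}\eps_i$ to $-e_I$.
\item[(C2)] For root systems, $B_n=D_{n+2}/\{\eps_{n+1}\pm\eps_{n+2}\}$ and $C_3=D_6/\{\eps_i-\eps_{i+3}\mid i\le3\}$.
\item[(C3)] Contracting one weight of the $E_6$-module $\pi_1$ gives the weights of the $D_5$-module $\pi_1\oplus\pi_5$, up to a diagram automorphism. This is the branching rule $27=1+10+16$.
\end{enumerate}

\begin{lemma}[Reduction]\label{red}
Suppose that a sublattice $\Lambda'$ of index $m$ in $\ZZ S$ contains all elements of $S$ but one, $t$. Let $S'$ be obtained by replacing $t$ with $mt$. Then $\ZZ S'=\Lambda'$ and $\ZZ_+S'=\ZZ_+S\cap\Lambda'$. Moreover, $S$ is Cohen--Macaulay if and only if $S'$ is.
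\end{lemma}

\begin{proof}
The class of $t$ generates $\ZZ S/\Lambda'$. So $\ZZ_+S$ is the union of the sets $jt+\ZZ_+S'$, $0\le j<m$, and these lie in different cosets of $\Lambda'$. In particular, $R_S$ is a free $R_{S'}$-module of rank $m$.
\end{proof}

The next criterion is in the spirit of the relation between holes and depth in~\cite{Ka}.

\begin{lemma}\label{crit}
Suppose that for each hole $a$ of $S$ there is a facet $F$ such that $a$ is interior to $\QQ_+F$ and $a\notin\ZZ F$. Then $S$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $S$ and $\bar R$ the normalization of $R_S$. For a facet $F$, all points of $H_F=(\ZZ S\cap\QQ_+F)\setminus\ZZ F$ are holes. By assumption these sets exhaust the holes, and no hole lies on two facets. Thus, for $a\in H_F$ and $s\in S$, the point $a+s$ lies in $H_F$ if $s\in F$, and in $\ZZ_+S$ otherwise.

It follows that $\bar R/R_S=\bigoplus_F Q_F$, where $Q_F$ is spanned by the monomials with exponents in $H_F$, and $R_S$ acts on $Q_F$ through $R_F$. The module $Q_F$ is a direct summand of $\kk[\ZZ S\cap\QQ_+F]$, which is a normal semigroup algebra finite over $R_F$. By (F1), $\bar R$ has depth $r$ and $\bar R/R_S$ has depth $r-1$ at the closed points of their supports. The depth lemma gives depth $r$ for $R_S$.
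\end{proof}

\subsection{Reduction to the types $A$, $D$, $E$ and $B_2$}\label{types}
A finite set of weights has the form $M(V)$ exactly when it is closed under root strings~\cite[\S\S13.4, 21.3]{Hum}. Hence the weights of a module of type $B_n$ or $C_n$, $n\ge3$, are also the weights of a module of type $D_n$. In the same way, the long roots reduce $F_4$ to $D_4$ and $G_2$ to $A_2$. The rows of the table for these four types are obtained from the rows for $D_n$ and $A_2$, by keeping those weight sets which are closed under the strings of the larger root system. So we consider only the simply laced types and $B_2$.

\section{Positive results}

\subsection{The hereditarily normal cases}\label{normal}
The sets $\{\pm e_i\}$ and $\{\pm\eps_i\}$ are hereditarily normal, because every basis chosen from them generates the whole lattice. The sets $\{\pm1,\pm3\}$ and $\{\pm1,\pm2,\pm4\}$ clearly are too. The weights of the $D_4$-module $\pi_1\oplus\pi_3\oplus\pi_4$ form a root system $D_4$. Contracting $\eps_4$ gives the weights of the $A_3$-module $\pi_1\oplus\pi_2\oplus\pi_3$. The weights of $\pi_2\oplus\pi_4$ for $A_4$ and $A_5$ come, up to sign, from half-spin weights by (C1). By Proposition~\ref{known} and Lemma~\ref{contr}, all these sets are hereditarily normal.

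\subsection{The root systems $D_6$, $D_5$ and $C_3$}
Regard a root $\pm\eps_i\pm\eps_j$ as an edge joining the vertices $i$ and $j$. Parallel edges form a cycle of length two. Let $B$ be a linearly independent set of roots. Each component of its graph contains at most one cycle. For such a cycle $C$ and any of its vertices $i$, we have $2\eps_i=\sum_{c\in C}\pm c$ with suitable signs. Hence $\theta_C=\frac12\sum_{c\in C}c$ satisfies
\begin{equation}\label{theta}
\theta_C\pm\eps_i\in\ZZ_+C .
\end{equation}
In particular, $\theta_C$ is an integer vector with odd coordinate sum.

Let $a=\sum_{b\in B}q_bb$ be an integer vector. Removing terminal edges one at a time shows that $q_b\in\ZZ$ outside the cycles. On each cycle the coefficients lie either all in $\ZZ$ or all in $\frac12+\ZZ$. Call the cycle \emph{fractional} in the second case. The number of fractional cycles has the parity of the coordinate sum of $a$.

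\begin{proposition}\label{d6}
The root system $D_6$ is hereditarily seminormal.
\end{proposition}

\begin{proof}
We use augmenting paths, as in the theory of graph factors~\cite{Tu}. By (F2), it suffices to take any $S\subseteq D_6$ and any $a\in\ZZ S$ interior to $\QQ_+S$, and to show that $a\in\ZZ_+S$.

Write $a=\sum_{b\in B}q_bb$ with $B\subseteq S$ independent and all $q_b>0$. The coordinate sum of $a$ is even on each component of the graph of $S$, so each component contains an even number of fractional cycles. Six vertices carry at most three disjoint cycles. So either all $q_b$ are integers and we are done, or there are exactly two fractional cycles $C,C'$, and they lie in one component of $S$. Then $a=\theta_C+\theta_{C'}+z$ with $z=\sum\lfloor q_b\rfloor b$.

A \emph{move} is an element of $S$, or a vector $-b$ with $b\in B\setminus(C\cup C')$. Take the twelve vectors $\pm\eps_i$ as nodes, and draw an arrow $\xi\to\xi'$ whenever $\xi'-\xi$ is a move. Each move gives two arrows, $\xi\to\xi'$ and $-\xi'\to-\xi$. Let $X$ consist of the nodes over the vertices of $C$ and all nodes reachable from them.

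Suppose that $X$ has no node over $C'$, and put $y=\sum_{\xi\in X}\xi$. Let $\chi$ be the indicator function of $X$. For a move $\xi'-\xi$ we have
$$
(y,\xi'-\xi)=\bigl(\chi(\xi')-\chi(\xi)\bigr)+\bigl(\chi(-\xi)-\chi(-\xi')\bigr),
$$
and both brackets are non-negative. The coordinates of $y$ vanish at the vertices of $C$ and $C'$. So $y$ is non-negative on $S$ and orthogonal to $B$, hence to $a$. As $a$ is interior, $y$ is orthogonal to $S$, and both brackets vanish for each edge of $S$. Therefore, if $X$ has a node over one end of an edge, it has one over the other end. This is impossible, since $C$ and $C'$ lie in one component.

So there is a directed path from a node $\xi_0$ over $C$ to a node $\xi_m$ over $C'$. Take a shortest one. Its inner nodes lie over the remaining vertices, of which there are at most two. If the path used some move twice, its inner nodes would be exactly $\xi,\xi',-\xi',-\xi$, in this order. But $-2\xi'$ is not a move. Hence no move is repeated, and $z+\xi_m-\xi_0\in\ZZ_+S$. By~\eqref{theta},
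$$
a=(\theta_C+\xi_0)+(\theta_{C'}-\xi_m)+(z+\xi_m-\xi_0)\in\ZZ_+S.\qedhere
$$
\end{proof}

By (C2), the root systems $B_4$ and $C_3$ are hereditarily seminormal as well.

\begin{proposition}\label{d5}
The root systems $D_5$ and $C_3$ are hereditarily Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $S$ be a subset of full rank. Since $S$ is seminormal, each hole is interior to the cone of a proper face $F$ and lies outside $\ZZ F$. Thus $\ZZ F$ is not primitive in the root lattice. Now every root of $C_3$ is primitive. An independent set of at most three roots of $D_5$ has at most one cycle, so it generates a primitive sublattice by the parity rule for fractional cycles. In both cases $F$ must be a facet, and Lemma~\ref{crit} applies.
\end{proof}

Consequently, the root system $B_3$ and the set $C_3/\{2\eps_3\}=B_2\cup C_2$ have both properties hereditarily. The first is the weight set of the $A_3$-module $\pi_2\oplus\ad$. The second is isomorphic to the weight sets of the $B_2$-modules $2\pi_1$ and $\pi_2\oplus\ad$. Finally, $C_3$ is the weight set of the $A_3$-module $2\pi_2$, and $B_4$ is that of the $D_4$-module $\pi_1\oplus\ad$.

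\subsection{The representation $2\pi_1\oplus2\pi_3$ of $SL(4)$}
Here $M$ consists of the vectors $\pm\eps_i$ and the vertices $(\pm1,\pm1,\pm1)$ of a cube. Subsets of rank at most two embed in the root system $B_2$, so they are normal. Since $M/\{\eps_i\}=B_2$, a subset containing both $\eps_i$ and $-\eps_i$ is normal too. After changing signs, it remains to consider sets $S$ of rank three which consist of some vertices and of the vectors $\eps_i$, $i\in J$.

\smallskip
\emph{Case 1: $|J|=3$.} We show that $S$ is normal. A basis $B\subseteq S$ generates a sublattice of index $1$, $2$ or $4$ in $\ZZ^3$, according as it contains at most one, two or three vertices. The nonzero integer points of its half-open parallelepiped are the midpoints $\frac12(d+d')$ of vertices $d,d'\in B$. If $d$ and $d'$ differ only in the $i$th coordinate, the midpoint is $d+\eps_i$ or $d'+\eps_i$. Otherwise it is $\eps_i$, or it is $-\eps_i=d+d'+\eps_i$. In each case it lies in $\ZZ_+S$.

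\smallskip
\emph{Case 2: $|J|\le2$.} The quotient of $\ZZ^3$ by the lattice generated by the vertices is $(\ZZ/2)^2$, with nonzero classes $\eps_1,\eps_2,\eps_3$. So Lemma~\ref{red} allows us to double every $\eps_i\in S$. The resulting set $S'$ lies in $2M(\pi_1\oplus\pi_2\oplus\pi_3)$ and is normal. Hence $S$ is Cohen--Macaulay.

Let $a\in\ZZ S$ be interior. Write $a=a'+\sum_{i\in J'}\eps_i$ with $a'\in\ZZ S'$ and $J'\subseteq J$. Each facet is given by an inequality $h\ge0$, where $h=\pm x_i$ or $h=\pm x_i\pm x_j$, and we have $h(a)\ge1$. If $h(a-a')\le1$, then $h(a')\ge0$. Otherwise $h=x_i+x_j$ and $h(a-a')=2$. Then $h(a')\ge-1$ is even, and again $h(a')\ge0$. Thus $a'\in\ZZ_+S'$, and $S$ is seminormal by (F2).

\smallskip
Contracting $(1,1,1)$ gives both properties for the $A_2$-module $2\pi_1\oplus2\pi_2$.

\subsection{The $27$-dimensional representation of $E_6$}
Let $M$ be its set of weights. We have $(\mu,\mu)=\frac43$ and $(\mu,\nu)\in\{\frac13,-\frac23\}$ for distinct $\mu,\nu\in M$. The weight lattice $P$ has Gram determinant $\frac13$, and its dual is the even lattice $Q$ generated by the roots. For an independent set $K\subseteq M$, put $i(K)=[P\cap\QQ K:\ZZ K]$. As in the method of almost unimodular sets~\cite{K2}, we begin by bounding these indices.

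\begin{lemma}\label{index}
We have $i(K)=1$ for $|K|\le4$, $i(K)\le2$ for $|K|=5$, and $i(K)\le3$ for $|K|=6$. Let $|K|=5$, and let $y\in Q$ be a primitive vector orthogonal to $K$. Then $(y,\mu)=3$ for at most one $\mu\in M$. If $i(K)=2$, then $y$ is a root.
\end{lemma}

\begin{proof}
The Gram determinant of $K$ equals $i(K)^2\delta/3$, where $\delta$ is the Gram determinant of $Q\cap K^\perp$. Two weights have Gram determinant at most $\frac53$, and Gram determinants are submultiplicative.

For $|K|=4$ this gives $i(K)^2\delta\le\frac{25}3$. An even lattice of rank two has $\delta\ge3$, so $i(K)=1$. The same follows for smaller sets.

For $|K|=5$ we get $i(K)^2(y,y)\le\frac{100}9$. Hence $(y,y)\le10$ and $i(K)\le2$, and $i(K)=2$ forces $(y,y)=2$. By the Cauchy--Schwarz inequality, the integer $|(y,\mu)|$ is at most $3$, and at most $1$ if $y$ is a root. So $i(K\cup\{\mu\})=i(K)|(y,\mu)|\le3$ for every basis $K\cup\{\mu\}$. Finally, $|\mu+\nu|^2\le\frac{10}3$ for $\mu\ne\nu$, whence $(y,\mu+\nu)<6$.
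\end{proof}

In particular, the following holds.
\begin{itemize}
\item[$(*)$] If $B\subseteq M$ is a basis with $i(B)=3$, then a vector of $P\setminus\ZZ B$ has no integer coordinate in this basis.
\end{itemize}
Indeed, otherwise five elements of $B$ would have index divisible by $3$.

\begin{lemma}\label{star}
Let $H\subseteq M$ be independent, with $|H|=5$ and $i(H)=2$. Let $v$ be a weight in the hyperplane $\QQ H$, or a sum of two weights lying strictly on opposite sides of it. Then $v\in\QQ H$. If $v\notin\ZZ H$, then all coordinates of $v$ in the basis $H$ are at most~$\frac12$.
\end{lemma}

\begin{proof}
We have $\QQ H=\alpha^\perp$ for a root $\alpha$. With respect to the corresponding subsystem $A_5\times A_1$, the set $M$ consists of the vectors $e_i+e_j$, $i\ne j$, and $-e_i\pm\frac\alpha2$. This proves the first assertion. The lattice $P\cap\alpha^\perp$ has Gram determinant $\frac23$, so it has index two in the weight lattice of $SL(6)$. Thus $\ZZ H$ has index four in the latter.

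View $H$ as a graph with five edges on six vertices. It has one tree component, with colour classes differing in size by some $d>0$, and $c$ further components, each with a single odd cycle. The index of $\ZZ H$ in the weight lattice of $SL(6)$ is $2^cd$. Clearly $c\le1$. If $c=1$, then the tree has at most three vertices and $d=1$. So $c=0$ and $d=4$, that is, $H$ is a star.

We may take $H=\{h_i=e_1+e_i\mid 2\le i\le6\}$. Put $\sigma=2e_1=\frac12\sum h_i$. The possible vectors $v\notin\ZZ H$ are $h_i+h_j-\sigma$ with $i\ne j$, the vector $-\sigma$, and $\sigma-h_i-h_j$ with any $i,j\ge2$. All their coordinates are at most $\frac12$.
\end{proof}

\begin{proposition}\label{e6}
The set $M$ is hereditarily Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $S\subseteq M$ have rank six. Consider all sublattices of index two in $\ZZ S$ which miss exactly one element of $S$. Apply Lemma~\ref{red} to them in turn, and call the result $S'$. We check the hypothesis of Lemma~\ref{crit} for $S'$.

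Let $a$ be a hole of $S'$. It is a hole of $S$ which lies in all these sublattices. Choose a basis $B=\{b_1,\dots,b_6\}\subseteq S$ with $a\in\QQ_+B$ and $i(B)$ minimal. As $a\notin\ZZ B$, we have $i(B)\in\{2,3\}$ and $\ZZ S=P$. Write $s_k$ for the coordinates of a vector $s$ in the basis $B$. Replacing $b_k$ by a weight $s$ with $s_k\neq0$ gives a basis of index $i(B)|s_k|$, so $i(B)|s_k|\le3$.

\smallskip
\emph{Case 1: $i(B)=3$.} Take $s\in S\setminus\ZZ B$. By $(*)$, $0<|s_k|<1$ for all $k$. Suppose that some $s_k$ are positive, and among these $k$ choose one minimizing $a_k/s_k$. Replacing $b_k$ by $s$ keeps $a$ in the cone of the basis and lowers the index, a contradiction. So all $s_k$ are negative. Then $a-s$ or $a-2s$ lies in $\ZZ_+B$, and $a$ is not a hole.

\smallskip
\emph{Case 2: $i(B)=2$.} Call the vectors of $P\setminus\ZZ B$ \emph{odd}. They all have the same set $I$ of non-integer coordinates, and $|I|\ge5$ by Lemma~\ref{index}.

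We claim that at most one weight has a coordinate equal to $\frac32$. If $s_k=\frac32$, then replacing $b_k$ by $s$ gives a basis of index three. Applying $(*)$ to $b_k$ in that basis, we get $s_l=\pm\frac12$ for all $l\in I\setminus\{k\}$. Let $s'$ be another weight, with $s'_l=\frac32$. Twice the $k$th coordinate is a primitive function on $P$ that vanishes on $B\setminus\{b_k\}$, so $l\ne k$ by Lemma~\ref{index}. Replacing $b_k,b_l$ by $s,s'$ now gives a basis of index at least $2(\frac94-\frac14)=4$. This proves the claim.

The hole $a$ is odd, so $\ZZ B$ is not among the sublattices considered above. Hence $S$ has at least two odd elements, and one of them, $s$, has no coordinate $\frac32$. The vector $a-s\in\ZZ B$ has a negative coordinate. It cannot be in $I$, where $s_k\le\frac12\le a_k$. After renumbering, $I=\{1,\dots,5\}$, $a_6=0$ and $s_6=1$. Thus $H=B\setminus\{b_6\}$ has index two, and $a$ is interior to $\QQ_+H$.

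If $v$ is an odd vector as in Lemma~\ref{star}, then $a-v\in\ZZ_+H$, and so $v\notin\ZZ_+S$. It follows that $F=S\cap\QQ H$ is contained in $\ZZ H$. It also follows that no $t\in S$ has $t_6<0$, because one of $t+b_6$ and $t+s$ would be such a vector $v$. So $F$ is a facet, $a$ is interior to $\QQ_+F$, and $a\notin\ZZ F$. The same then holds for the corresponding facet of~$S'$.
\end{proof}

By (C3) and (C1), the entries of column II for $D_5$ and $A_4$ follow.

\subsection{Groups of rank one and two}
Integral curves are Cohen--Macaulay, which settles $A_1$. A toric surface, normal or not, can fail to be Cohen--Macaulay only at a fixed point. So let $S$ have rank two and a pointed cone, and let it generate its semigroup minimally. In the sets to be considered, the weights on any ray are integer multiples of one another, so $S$ has at most one element on each ray. If $|S|\le3$, then $R_S$ is a polynomial ring or a hypersurface ring, and we are done.

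Let $u,w\in S$ be the extremal generators, and write $p\le q$ if $q-p\in\QQ_+S$. \emph{Classes} are taken modulo $\ZZ u+\ZZ w$. A generator other than $u,w$ is redundant if it exceeds another element of $\ZZ_+S$ of its class. If $\ZZ_+S$ has a least element in each class, then $R_S$ is free over $\kk[x^u,x^w]$, hence Cohen--Macaulay. This happens, in particular, in the following situation:
\begin{itemize}
\item[$(**)$] $S=\{u,w,p,q\}$, there are three classes, namely those of $0,p,q$, and $p\le2q$, $q\le2p$.
\end{itemize}

\subsubsection*{The $B_2$-module $2\pi_1\oplus\pi_2$}
Double all weights. A pointed cone contains at most four of their rays. Up to symmetry, $u\in\{(2,0),(4,0)\}$ and $w\in\{(-1,1),(-2,2)\}$. The vectors $(2,2)$ and $(0,4)$ are redundant, so the other two generators are $(1,1)$ and $(0,2)$. The latter is redundant unless $w=(-2,2)$. In that case Lemma~\ref{red} replaces $(1,1)$ by the redundant vector $(2,2)$.

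\subsubsection*{The three $A_2$-modules of column {\rm II}}
Their weights are multiples of the roots of $G_2$, with short roots $\pm e_i$ and long roots $e_i-e_j$. In suitable coordinates, a pointed cone containing at least four of these rays has one of the following forms. The multipliers $a,a',d,d'$ belong to short roots, and $b,b',c,c'$ to long roots.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
 & $u$ & $w$ & possible further generators\\ \hline
(i) & $(2a,0)$ & $(0,2b)$ & $c(3,1)$, $d(1,1)$\\
(ii) & $(3b,0)$ & $(0,3b')$ & $d(2,1)$, $c(3,3)$, $d'(1,2)$\\
(iii) & $(a,0)$ & $(0,a')$ & $c(2,1)$, $d(1,1)$, $c'(1,2)$\\
(iv) & $(a,0)$ & $(0,b)$ & $c(3,1)$, $d(2,1)$, $c'(3,2)$, $d'(1,1)$\\ \hline
\end{tabular}
\end{center}

For $2\pi_1\oplus2\pi_2\oplus\ad$ and $3\pi_1\oplus2\pi_2\oplus\pi_2$, the long multipliers equal $1$ and the short ones are at most $3$. Moreover, two short roots at an angle of $120^\circ$ never carry the multipliers $2$ and $3$.

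(i) If $d=3$, then $(3,3)=(3,1)+w$. If $d=2$, then Lemma~\ref{red} replaces $(3,1)$ by $(6,2)$, which is redundant. Let $d=1$. For $a=1$, the vector $(3,1)$ is redundant. For $a=2,3$, the least elements of the classes are the first $2a$ of $0,(1,1),(2,2),(3,1),(4,2),(5,3)$.

(ii) Four irredundant generators occur only for $d=d'\le2$, and then $(**)$ holds.

(iii) Let $a\ge a'$. If $a\le2$ and $a'=1$, then there is at most one nonzero class. Its possible generators $(1,1)\le(1,2)\le(3,3)$ form a chain, so $|S|\le3$. If $(a,a')=(3,1)$, then $(**)$ holds with $p\in\{(1,1),(1,2)\}$ and $q\in\{(2,1),(2,2)\}$.

If $a=a'=2$ and there are two further generators $p,q$, then the least elements are $0,p,q,p+q$. If there are three, they are $(2,1),(1,1),(1,2)$. Each is at most the sum of the other two, hence least in its class. If $a=a'=3$, then Lemma~\ref{red}, applied to the coordinate sum modulo $3$, removes $d(1,1)$, and $(**)$ applies.

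(iv) If $a\le2$, then the possible generators of the nonzero class form the chain $(1,1)\le(3,1)\le(3,2)$. If $a=3$, they are among $(1,1),(2,1),(4,2)$, and $(4,2)$ is redundant in the presence of $(1,1)$ or $(2,1)$. So $|S|\le3$ or $(**)$ holds.

\smallskip
For $(2\pi_1+2\pi_2)\oplus\pi_1\oplus\pi_2$, the long multipliers are $1,2$ and the short ones are $1,3$. The weights other than the short roots lie in a sublattice of index three. They form a copy of $M(2\pi_1\oplus2\pi_2\oplus\ad)$, which has just been treated. By Lemma~\ref{red}, we may therefore assume that $S$ contains at least two short roots. These form a basis of the lattice, so every weight strictly between them is redundant. This disposes of~(i).

(ii) The further generators are $(2,1)$ and $(1,2)$. If $b=b'=1$, then $(**)$ holds. If, say, $b=2$, then Lemma~\ref{red} replaces $(1,2)$ by $(2,4)$, which is redundant for $b'=1$. For $b'=2$ we also double $(2,1)$, and arrive at $(**)$.

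(iii) We may take $a=d=1$ and $a'=3$. Then $(2,4)$ is redundant, and $(**)$ holds for $(1,1)$ and $(1,2)$.

(iv) If $a=1$, then there is at most one nonzero class, and its possible generators form a chain. If $a=3$, the further generators are $(1,1)$, $(2,1)$ and perhaps $(3,1)$. The case $b=1$ was treated above. For $b=2$, the least elements are $0,(1,1),(2,1),(2,2),(4,2)$, together with $(3,1)$ if it belongs to $S$, and $(3,3)$ otherwise.

\smallskip
All entries of the table are now verified.

\section{Negative results}

\subsection{Obstructions}
\begin{definition}
A set is \emph{bad} if it is neither hereditarily $(S_2)$ nor hereditarily seminormal. A module is bad if its set of weights is.
\end{definition}

A set with a bad subset or a bad contraction is bad.

\begin{lemma}\label{obs}
Let $M$ be a finite set.
\begin{enumerate}
\item[(a)] Let $S\subseteq M$ have a pointed cone of dimension at least two, and let $\theta\in\ZZ S\setminus\ZZ_+S$. If each extremal ray contains some $s\in S$ with $\theta+s\in\ZZ_+S$, then $M$ is bad.
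\item[(b)] Let $K\subseteq M$ and $\theta\in\QQ K\setminus\ZZ K$. Let $u,w\in M$ be independent modulo $\QQ K$, with $u+\theta,\,w+\theta\in M+\ZZ K$. Then $M$ is not hereditarily $(S_2)$.
\item[(c)] Suppose that a linear function on $\QQ M$ takes the values $2$ and $3$ on $M$, and that its kernel is spanned by a subset $K\subseteq M$. Then $M$ is not hereditarily seminormal.
\item[(d)] Let $K\subseteq M$ and $s_1,s_2,s_3\in M\setminus\QQ K$. If $s_2-s_1$ and $s_3-s_1$ lie in $\QQ K$ and generate $(\ZZ/2)^2$ modulo $\ZZ K$, then $M$ is not hereditarily seminormal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monomials $x^s$ multiply $x^\theta$ into $R_S$ and generate an ideal of height at least two. So $(S_2)$ fails by (F3). Each facet contains one of the vectors $s$, hence $\theta\in\QQ_+S$. The face $F$ whose cone has $\theta$ in its interior contains some such $s$ too. Then $\theta=(\theta+s)-s\in\ZZ F$, and (F2) applies.

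(b) Choose $u',w'\in M$ congruent to $u+\theta,w+\theta$ modulo $\ZZ K$, and put $S=K\cup\{u,w,u',w'\}$. The localization $\kk[\ZZ_+S+\ZZ K]$ does not contain $x^\theta$. The monomials $x^u,x^w$ multiply $x^\theta$ into it and generate an ideal of height two.

(c), (d) In (c), take $S=K\cup\{s,t\}$, where $s,t$ have the values $2,3$, and put $a=t-s$. In (d), take $S=K\cup\{s_1,s_2,s_3\}$ and $a=s_2+s_3-s_1$. In both cases $a\notin\ZZ_+S+\ZZ K$. Adding a large multiple of the sum of the elements of $K$ gives a hole interior to $\QQ_+S$.
\end{proof}

Two instances of (a) occur often.
\begin{itemize}
\item A \emph{parallelogram} is a set $\{u,w,u+\theta,w+\theta\}$, where $u,w$ are independent and $\theta\in\QQ_+(u,w)\setminus\ZZ(u,w)$. An example is $\{(1,\pm1),(2,\pm1)\}$.
\item A \emph{hexagon} is a set $\{\theta\pm f_1,\theta\pm f_2,\theta\pm f_3\}$, where $f_1+f_2+f_3=0$ and $\theta,f_1,f_2$ are independent. The sum of the centre $\theta$ and a vertex equals the sum of the two adjacent vertices.
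\end{itemize}
Below, the letters (a)--(d) refer to Lemma~\ref{obs}. We consider modules up to diagram automorphisms.

\subsection{Groups of rank at most three}

\subsubsection*{Type $A_1$}
A module not subordinate to $3\pi_1$ or $\pi_1\oplus4\pi_1$ has one of the pairs of weights $\{2,3\}$, $\{3,5\}$, $\{4,6\}$. None of these is seminormal.

\subsubsection*{Type $A_2$}
Three bad modules are needed.

\begin{example}\label{a2}
For $2\pi_1+\pi_2$, take $S=\{(2,-1),(1,3),(1,0),(2,2)\}$ in the basis $e_1,e_2$. The vector $\theta=(3,1)$ is not in $\ZZ_+S$, while $\theta+(2,-1)=5(1,0)$ and $\theta+(1,3)=2(2,2)$. So (a) applies. The weights of $4\pi_1+\pi_2$ contain the parallelogram with $u=3e_1$, $w=e_2-e_3$, $\theta=e_1-e_3$. Those of $3\pi_1\oplus2\pi_1$ contain the parallelogram with $u=2e_1$, $w=-e_2$, $\theta=e_1$.
\end{example}

If $k+l\ge3$, then subtracting a suitable simple root from $k\pi_1+l\pi_2$ keeps it dominant and lowers $k+l$ by one. So a module that is not bad has its weights in the orbits of $0$, $\pm e_1$, $\pm2e_1$, $\pm3e_1$, $\alpha$ and $2\alpha$, where $\alpha$ is a root. It cannot have both $2e_1$ and $3e_1$, nor both their negatives. If it has $2\alpha$, then it has both $\pm3e_1$. According as none, one or both of $\pm3e_1$ occur, it is subordinate to the first, second or third module of column II.

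For seminormality, apply (c) to $3\pi_1$ with the function $(0,1,-1)$, and to $\pi_1\oplus\ad$ with the function $(-1,-1,2)$. Only the modules subordinate to $\ad$ or $2\pi_1\oplus2\pi_2$ remain.

\subsubsection*{Type $B_2$}
A module not subordinate to $2\pi_1\oplus\pi_2$ has the weight $(2,1)$ or $(\frac32,\frac12)$.

\begin{example}
In the first case it has the parallelogram $\{(1,\pm1),(2,\pm1)\}$. In the second case, double the weights and apply (a) to $S=\{(3,-1),(-1,3),(3,1),(1,3)\}$ and $\theta=(3,3)$. Finally, the weights $(2,0),(0,1),(\frac12,\frac12)$ of $2\pi_1\oplus\pi_2$ have the interior hole $(\frac32,\frac12)$. So only column I is hereditarily seminormal.
\end{example}

\subsubsection*{Type $A_3=D_3$}
Suppose that $V$ has a weight outside the orbits of
\begin{equation}\label{orbits}
0,\quad(\tfrac12,\tfrac12,\pm\tfrac12),\quad(1,0,0),\quad(1,1,0),\quad(1,1,\pm1),\quad(2,0,0).
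\end{equation}
Take a shortest one; by symmetry, $x_1\ge x_2\ge x_3\ge0$. If $x_1>2$, we could subtract $\eps_1+\eps_3$ from it, and if $x_2=x_1$, we could subtract $\eps_2+\eps_3$. So this weight is $(\frac32,\frac12,\frac12)$, $(2,1,0)$ or $(2,1,1)$.

\begin{example}
The permutations of $(-\frac32,-\frac12,\frac12)$ form a hexagon, and so do those of $(2,1,0)$. In the third case contract $2\eps_1$ in the root lattice. In the coordinates $(x_2,x_3)$ we obtain $(1,\pm1)$ and $(2,\pm1)$. So $V$ is bad in all three cases.
\end{example}

\begin{example}\label{vad}
The $SL(n)$-module $\pi_1\oplus\ad$ is bad for $n\ge4$. Contract the roots $e_3-e_i$, $i\ge4$. We get the parallelogram with $u=e_1$, $w=e_2$ and $\theta=-e_3=(u+w)/(n-2)$.
\end{example}

\begin{example}\label{quartic}
The $A_3$-module $2\pi_1\oplus\ad$ is bad. Contract $\eps_2-\eps_3$ and use the coordinates $(x_1,x_2+x_3)$. The weights $(1,1,1)$, $(1,-1,-1)$, $(1,\pm1,0)$ give Macaulay's quartic $\{(1,\pm2),(1,\pm1)\}$, and (a) applies with $\theta=(1,0)$.
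\end{example}

\begin{example}\label{doubles}
The $A_3$-modules $\pi_2\oplus2\pi_2$, $\pi_1\oplus2\pi_1$ and $\pi_3\oplus2\pi_1$ are bad. Put $f_i=\eps_i$, $e_i$ and $-e_i$, respectively, for $i\le3$. The vectors $f_i$ and $f_i+f_j$, $i\ne j$, are weights, and so is $g_i=2f_i$ or $g_i=-2f_i$. Apply (b) with $K=\{g_1\}$, $\theta=f_1$, $u=f_2$, $w=f_3$. Apply (d) with $K=\{g_1,g_2\}$ and the triple $f_3$, $f_3+f_1$, $f_3+f_2$.
\end{example}

Let now all weights lie in the orbits~\eqref{orbits}, and let $V$ not be bad. If the roots are weights, then Examples~\ref{vad}--\ref{doubles} show that $V$ is subordinate to $\pi_2\oplus\ad$ or $2\pi_2$. Otherwise it is subordinate to $\pi_1\oplus\pi_2\oplus\pi_3$ or $2\pi_1\oplus2\pi_3$.

\subsection{Simply laced groups of rank at least four}

\subsubsection{Modules which are neither minuscule nor adjoint}
Apart from hexagons, we need just one bad set.

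\begin{example}\label{sym}
If $f_1,\dots,f_4$ are independent, then $\{f_i+f_j\mid i\le j\}$ is bad. Apply (b) with $K=\{2f_1,2f_2\}$, $\theta=f_2-f_1$, $u=f_1+f_3$, $w=f_1+f_4$. Apply (d) with $K=\{2f_1,2f_2,2f_3\}$ and $s_i=f_i+f_4$.
\end{example}

\begin{lemma}\label{small}
A non-trivial simple module which is neither minuscule nor adjoint is bad.
\end{lemma}

\begin{proof}
Let the roots have squared length two, and let $W$ be the Weyl group. The weight set $M$ contains an orbit $W\mu$, where $\mu$ is minuscule or a root. Let $\nu$ be a shortest nonzero weight outside this orbit. Then $(\nu,\alpha)\ge2$ for some root $\alpha$, and $\nu-\alpha$ is a shorter nonzero weight. So we may assume that $\nu=\mu+\alpha$ and $(\mu,\alpha)\ge0$. Here $\alpha\ne\mu$, since otherwise $2\mu-\gamma$, for a root $\gamma$ with $(\mu,\gamma)=1$, would contradict the choice of $\nu$. Thus $\alpha$ is not proportional to $\mu$.

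We claim that $\mu+\beta\in M$ for some root $\beta\perp\mu$. This is clear if $(\mu,\alpha)=0$. Otherwise choose a root $\beta\perp\mu$ with $(\alpha,\beta)=1$. If $\mu$ is a root of $A_n$, the existence of $\beta$ is evident. In the other cases $\mu$ is conjugate to a fundamental weight, so $\mu^\perp$ is spanned by roots, and again $\beta$ exists. Now $\alpha-\beta$ is a root and $(\nu,\alpha-\beta)>0$. Hence $\mu+\beta=\nu-(\alpha-\beta)\in M$.

Let $\Psi$ be the irreducible component containing $\beta$ of the system of roots orthogonal to $\mu$. Then $M\supseteq\mu+\Psi$. If $\Psi$ has rank at least two, this set contains a hexagon. The Dynkin diagrams show that $\Psi=A_1$ occurs, up to automorphisms, only for $\mu=\pi_2$ in the types $A_n$ and $D_n$, with $\mu+\beta=2\pi_1$. Then $M$ contains the set of Example~\ref{sym}.
\end{proof}

\subsubsection{Minuscule and adjoint modules of $SL(n)$, $n\ge5$}
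We first treat the exterior powers and then the direct sums.

\begin{example}\label{l2}
$\Lambda^2\kk^n$ is bad for $n\ge7$. Contracting $e_{n-1}+e_n$ lowers $n$ by two, so it suffices to treat $n=7$ and $n=8$.

For $n=7$, contract $e_6+e_7$ and $e_i+e_4$, $i\le3$. In the quotient, $e_4=(1,0)$, $e_5=(2,0)$ and $e_6=-e_7=(0,1)$. So we obtain $(1,\pm1)$ and $(2,\pm1)$.

For $n=8$, contract $e_i+e_5$, $i\le4$. The quotient is generated by $e_5,\dots,e_8$ with the relation $e_6+e_7+e_8=3e_5$. Their six pairwise sums form the hexagon $2e_5\pm(e_i-e_5)$, $i=6,7,8$.
\end{example}

\begin{example}\label{lk}
$\Lambda^k\kk^n$ is bad for $n\ge7$ and $3\le k\le n/2$. If $n\ge8$, fix $J\subseteq\{8,\dots,n\}$ with $|J|=k-3$, and put $f_i=e_i+\frac13e_J$ for $i\le7$. These vectors are independent. If $n=7$, put $f_i=e_i$; then $f_1,\dots,f_6$ are independent. In both cases the sums $f_{ijl}=f_i+f_j+f_l$ with distinct indices are weights. Apply (b) with
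$$
K=\{f_{135},f_{146},f_{236},f_{245}\},\qquad \theta=f_1-f_2=\tfrac12(f_{135}+f_{146}-f_{236}-f_{245}),
$$
$u=f_{234}$ and $w=f_{456}$. Here $u+\theta=f_{134}$ and $w+\theta=f_{356}+f_{146}-f_{236}$.

For (c), restrict to the weights $f_{ijl}$. Take the function whose values on the $f_i$ are $(1,1,1,-2,-2,-2,3)$ if $n=7$, and $\frac13(-1,-1,-1,2,2,-4,5)$ if $n\ge8$. The first of these comes from~\cite[Example~4]{K1}.
\end{example}

\begin{example}\label{l23}
The $A_4$-module $\pi_2\oplus\pi_3$ is bad: after contracting $e_4+e_5$, its weights contain the hexagon $e_4\pm e_i$, $i\le3$. Contracting $e_6$ then shows that the $A_5$-module $\pi_1\oplus\pi_3$ is bad.
\end{example}

\begin{example}\label{a5}
The $A_5$-modules $\pi_2\oplus\pi_1$, $\pi_2\oplus\pi_5$ and $\pi_2\oplus\pi_3$ are bad. Apply (b) with $K=\{e_1+e_2,e_1+e_3,e_2+e_3\}$ and $\theta=e_1$. For $(u,w)$ take $(e_4,e_5)$, $(-e_4,-e_5)$ and $(e_5+e_6,e_4+e_6)$, respectively. In the second case note that $-e_4+\theta\equiv e_5+e_6$ modulo $\ZZ K$. In all three cases (c) applies to one of the functions $\pm(-1,-1,-1,-1,1,3)$.
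\end{example}

\begin{example}\label{lad}
The module $\pi_2\oplus\ad$ is bad for $n=5,6$. Contract roots so that
$$
e_1=\dots=e_{n-3}=(1,0),\qquad e_{n-2}=e_{n-1}=(0,1),\qquad e_n=(3-n,-2).
$$
We get the parallelogram with $u=e_1+e_n$, $w=e_{n-1}+e_n$ and $\theta=(-1,-1)$.

The $A_5$-module $\pi_3\oplus\ad$ is bad too. Apply (b) with $K=\{e_1-e_2,e_3-e_4,e_5-e_6\}$, $\theta=e_1+e_3+e_5$, $u=e_2-e_3$ and $w=e_2-e_5$. Apply (c) to the function $(0,0,0,1,1,-2)$.
\end{example}

By Lemma~\ref{small} and Examples~\ref{vad} and~\ref{l2}--\ref{lad}, an $SL(n)$-module with $n\ge5$ is bad unless it is subordinate to a module in column I or II. The $A_4$-module $\pi_1\oplus\pi_2$ is not hereditarily seminormal, by (c) with the function $(-1,-1,-1,1,2)$. This completes type~$A$.

\subsubsection{Minuscule and adjoint modules of types $D$ and $E$}
Most of these reduce to type $A$ by contraction.

\begin{example}\label{spin}
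By (C1) and Examples~\ref{l2} and~\ref{l23}, a half-spin module of $D_n$ is bad for $n\ge7$, and so is the $D_5$-module $\pi_4\oplus\pi_5$. The weight set of the latter is $\{\pm\frac12\}^5$. For $D_6$, this set occurs in $M(\pi_5\oplus\pi_6)$ as the subset $x_5=x_6$, and it occurs in $M(\pi_1\oplus\pi_6)/\{\eps_6\}$. So these two modules are bad.
\end{example}

\begin{example}\label{roots}
The root system $B_4$ is not hereditarily $(S_2)$: apply (b) with $K=\{\eps_1\pm\eps_2\}$, $\theta=\eps_1$, $u=\eps_3$, $w=\eps_4$. This is an analogue of the graphs in~\cite{HHKO}. The root system $B_5$ is moreover not hereditarily seminormal: apply (d) with $K=\{\eps_1\pm\eps_2,\eps_3\pm\eps_4\}$ and the triple $\eps_5$, $\eps_5+\eps_1$, $\eps_5+\eps_3$.

So the $D_n$-module $\pi_1\oplus\ad$ is not hereditarily $(S_2)$ for $n=4$, and it is bad for $n\ge5$. By (C2), the module $\ad$ is not hereditarily $(S_2)$ for $n=6$, and it is bad for $n\ge7$.
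\end{example}

\begin{example}\label{spinad}
The $D_4$-module $\pi_1\oplus\pi_4\oplus\ad$ is bad, since contracting $\eps_4$ leads to Example~\ref{vad}.

The $D_5$-module $\pi_4\oplus\ad$ is bad. Contract the roots $\eps_2-\eps_i$, $i\ge3$, and use the coordinates $(2x_1,x_2+\dots+x_5)$. The half-spin weights give $(1,\pm1)$, and the roots give $(2,\pm1)$.

The $D_6$-module $\pi_6\oplus\ad$ is not hereditarily seminormal, by (c) with the function $\sum x_i$.
\end{example}

Lemma~\ref{small} and Examples~\ref{spin}--\ref{spinad} leave exactly the entries of the table for type~$D$.

\begin{example}
Contracting one root in the root system $E_6$ gives the weights of the $A_5$-module $\pi_3\oplus\ad$. By Example~\ref{lad}, the adjoint modules of $E_6\subset E_7\subset E_8$ are bad. The $56$-dimensional $E_7$-module has the weights of the $SL(8)$-module $\Lambda^2\kk^8\oplus\Lambda^6\kk^8$, so it is bad by Example~\ref{l2}. The $E_6$-module $\pi_1\oplus\pi_6$ is bad by (C3) and Example~\ref{spin}. Finally, the $E_6$-module $\pi_1$ and the $D_5$-module $\pi_1\oplus\pi_5$ contract to the $A_4$-module $\pi_1\oplus\pi_2\oplus\pi_4$, up to sign. Hence they are not hereditarily seminormal.
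\end{example}

Since Cohen--Macaulay rings satisfy $(S_2)$, these examples, together with Section~2 and Subsection~\ref{types}, prove the Main Theorem.

\end{document}
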